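\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathtools,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ab[1]{\lvert #1 \rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\T{^{\mathsf T}}

\title{An approximate version of the KNRS conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohayakawa, Nagle, R\"odl, and Schacht conjectured that if all large induced subgraphs of a graph $G$ have density at least $p$, then every fixed graph $H$ has density at least $p^{e(H)}-o(1)$ in $G$. This has been verified only for special families of graphs $H$.

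We prove the conjectured bound for every $H$ up to a factor $C_p^{v(H)}$, where $C_p$ depends only on $p$. If $H$ has average degree $d\geq Cp^{-1}\log(2/p)$, we show that its density is at least $(p-22/d)^{e(H)}$. Thus the conjectured exponent is asymptotically correct for all graphs of large average degree. Replacing our error factor by $e^{o(v(H))}$ would be equivalent to the conjecture itself. We also prove the corresponding approximate form of the KNRS-forcing conjecture of Brada\v{c}, Sudakov, and Wigderson. The proofs are based on a new extremal problem for copositive matrices.
\end{abstract}

\section{Introduction}
\subsection{Background}
For graphs $H$ and $G$, let $t(H,G)$ be the proportion of maps $V(H)\to V(G)$ that are homomorphisms. A random graph of density $p$ has $t(H,G)=p^{e(H)}+o(1)$, and it is an old problem to decide when this value is the smallest possible. Sidorenko \cite{Sid} conjectured that for bipartite $H$ it is a lower bound in every graph with $t(K_2,G)=p$. A counterexample was recently announced by OpenAI \cite{OAI}. The conjecture is nevertheless close to the truth: Conlon, Fox, and Sudakov \cite{CFS} proved an approximate version, which gives
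\begin{equation}\label{eq:CFS}
t(H,G)\geq p^{e(H)+v(H)}
\end{equation}
for every bipartite $H$. The error in the exponent is linear in the number of \emph{vertices}, so it is of lower order whenever $H$ has large average degree.

If $H$ is not bipartite, the edge density of $G$ does not suffice even to guarantee one copy of $H$. The standard remedy is to require density everywhere.

\begin{definition}
A graph $G$ is \emph{$(p,\delta)$-locally dense} if each set $S$ of at least $\delta v(G)$ vertices spans at least $p\ab S^2/2$ edges.
\end{definition}

\begin{conjecture}[Kohayakawa--Nagle--R\"odl--Schacht \cite{KNRS}]\label{conj:KNRS}
Given a graph $H$ and $p,\varepsilon\in(0,1)$, there is $\delta>0$ such that all $(p,\delta)$-locally dense graphs $G$ satisfy $t(H,G)\geq p^{e(H)}-\varepsilon$.
\end{conjecture}

Graphs $H$ satisfying Conjecture~\ref{conj:KNRS} are called \emph{KNRS}. They include the bipartite graphs satisfying Sidorenko's inequality, complete multipartite graphs \cite{KNRS}, odd cycles \cite{Rei}, and the graphs built by the gluing operations of J.~Lee \cite{JLee} and of Brada\v{c}, Sudakov, and Wigderson \cite{BSW}. More recently, the conjecture was proved for certain subdivisions by Chen, Lin, and Ma \cite{CLM}, for cographs by H.~Lee \cite{HLee}, and for generalized theta graphs and some chordal graphs by Li \cite{Li}. Zhao \cite{Zhao} studied an $L^p$ relaxation.

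These results depend on symmetry or on a recursive structure in $H$. For a general $H$, one can add edges until the graph is known to be KNRS, but this may take quadratically many edges. There are also embedding methods for sparse graphs from Ramsey theory, such as those of Graham, R\"odl, and Ruci\'nski \cite{GRR} and Dragani\'c and Sudakov \cite{DS}, but they are not designed to find the constant in the exponent. To our knowledge, no analogue of \eqref{eq:CFS} was known. Even for a typical graph $H$ on $n$ vertices and $p=1/2$, it was not known whether the exponent is $(1+o(1))e(H)$.

Brada\v{c}, Sudakov, and Wigderson \cite{BSW} also proposed a description of the extremal graphs. Following \cite{CGW}, call $G$ \emph{$(p,\alpha)$-quasirandom} if $\ab{e(S)-p\ab S^2/2}\leq\alpha v(G)^2$ for all $S\subseteq V(G)$.

\begin{conjecture}[Brada\v{c}--Sudakov--Wigderson \cite{BSW}]\label{conj:forcing}
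Given a graph $H$ containing a cycle and $p,\alpha\in(0,1)$, there are $\delta,\varepsilon>0$ such that every $(p,\delta)$-locally dense graph $G$ which is not $(p,\alpha)$-quasirandom satisfies $t(H,G)>p^{e(H)}+\varepsilon$.
\end{conjecture}

They proved this for cliques, cycles, wheels, and further graphs obtained by gluing.

\subsection{Our results}
We prove approximate versions of both conjectures for all graphs $H$. The first is a counterpart of \eqref{eq:CFS} for locally dense graphs. Logarithms are natural throughout.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every graph $H$ and every $p\in(0,1)$ there is $\delta>0$ such that each $(p,\delta)$-locally dense graph $G$ satisfies
\begin{equation}\label{eq:main a}
t(H,G)\geq p^{e(H)}\exp\left(-\frac{C\log^2(2/p)}{p}\,v(H)\right).
\end{equation}
Moreover, if $H$ has average degree $d\geq Cp^{-1}\log(2/p)$, then
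\begin{equation}\label{eq:main b}
t(H,G)\geq\left(p-\frac{22}{d}\right)^{e(H)}.
\end{equation}
\end{theorem}

Together with the example of a random graph, this shows that for fixed $p$ the least density of $H$ in a locally dense graph is $p^{(1+O(1/d))e(H)}$. No assumption is made on the chromatic number, the degree sequence, or the structure of $H$. In \eqref{eq:main b}, the density $p$ may be as small as a constant times $(\log d)/d$.

The form of the error in \eqref{eq:main a} cannot be improved without proving Conjecture~\ref{conj:KNRS} in full. Indeed, suppose that for some $p$ it could be replaced by $e^{-o(v(H))}$ for all $H$. Applying this to $k$ disjoint copies of a graph, taking $k$th roots and letting $k\to\infty$ would give the conjectured bound for that graph.

Our second theorem says that, unless $G$ is quasirandom, the random bound is exceeded by a factor exponential in the number of edges, again up to an error exponential in the number of vertices.

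\begin{theorem}\label{thm:forcing}
There are absolute constants $c,C>0$ with the following property. For every graph $H$ and all $p,\alpha\in(0,1)$ there is $\delta>0$ such that each $(p,\delta)$-locally dense graph $G$ which is not $(p,\alpha)$-quasirandom satisfies
\[
t(H,G)\geq p^{e(H)}\exp\left(cp\alpha^2e(H)-C\left(\frac{\log^2(2/p)}{p}+\log\frac1\alpha\right)v(H)\right).
\]
\end{theorem}

In particular, for each $p$ and $\alpha$, the conclusion of Conjecture~\ref{conj:forcing} holds exactly for all graphs $H$ whose average degree is at least $O_p(\alpha^{-2}\log(2/\alpha))$. Put differently, for $H$ of average degree $d\geq2$, a counterexample to either conjecture must be $(p,\alpha)$-quasirandom with $\alpha=O_p(\sqrt{(\log d)/d})$.

Our starting point is an observation from \cite{BSW}, based on a lemma of Reiher \cite{Rei}: a weighted graph $W$ is locally dense precisely when $W-p$ is copositive. We replace the constant $p$ by a rank-one matrix $f(x)f(y)$. Among all non-negative $f$ for which $W(x,y)-f(x)f(y)$ is copositive, we choose one with the largest $L^d$ norm. If the inequality $W(x,y)\geq f(x)f(y)$ held \emph{pointwise}, we would get $t(H,W)\geq\norm f_d^{2e(H)}\geq p^{e(H)}$ for every $d$-regular $H$. Our main lemma shows that the maximality of $f$ makes this pointwise inequality nearly true in every row of $W$. Its proof refines the classical fact that in a graph with small independence number, the non-neighbourhood of a vertex has smaller independence number (see e.g.\ \cite{ES}).

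Section~\ref{sec:prelim} reduces the problem to matrices and records a standard greedy estimate. Section~\ref{sec:minorants} contains the main lemma. Theorems~\ref{thm:main} and~\ref{thm:forcing} are proved in Sections~\ref{sec:counting} and~\ref{sec:forcing}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weighted graphs and copositive matrices}
A \emph{weighted graph} consists of a finite set $\Omega$, a probability measure $\mu$ on $\Omega$ with full support, and a symmetric matrix $W\in[0,1]^{\Omega\times\Omega}$. Diagonal entries may be non-zero. We write
\[
t(H,W)=\sum_{x\in\Omega^{V(H)}}\prod_{v\in V(H)}\mu(x_v)\prod_{uv\in E(H)}W(x_u,x_v).
\]
Norms are taken with respect to $\mu$, so $\norm f_D^D=\sum_y\mu(y)\ab{f(y)}^D$ and $\norm{W-p}_1=\sum_{x,y}\mu(x)\mu(y)\ab{W(x,y)-p}$.

A symmetric matrix $M$ is \emph{copositive} if $a\T Ma\geq0$ for all vectors $a\geq0$. If $a,b\geq 0$, then $(sa+b)\T M(sa+b)\geq0$ for all $s\geq0$, and hence
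\begin{equation}\label{eq:CS}
a\T Mb\geq-\sqrt{(a\T Ma)(b\T Mb)}.
\end{equation}

\begin{definition}
A weighted graph $W$ is \emph{$p$-locally dense} if the matrix with entries $W(x,y)-p$ is copositive.
\end{definition}

This property does not involve $\mu$, and it is inherited by the restriction of $W$ to any non-empty subset of $\Omega$. The next lemma allows us to work with weighted graphs from now on.

\begin{lemma}\label{lem:transfer}
Let $H$ be a graph, let $p,\alpha\in(0,1)$, and let $b'<b$.
\begin{enumerate}[label=(\alph*)]
\item If $t(H,W)\geq b$ for all $p$-locally dense weighted graphs $W$, then there is $\delta>0$ such that $t(H,G)\geq b'$ for all $(p,\delta)$-locally dense graphs $G$.
\item If $t(H,W)\geq b$ for all $p$-locally dense weighted graphs with $\norm{W-p}_1\geq\alpha$, then there is $\delta>0$ such that $t(H,G)\geq b'$ for all $(p,\delta)$-locally dense graphs $G$ that are not $(p,\alpha)$-quasirandom.
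\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $G_i$ that are $(p,1/i)$-locally dense. A single vertex spans no edge, so $v(G_i)>i$. By compactness \cite{Lov}, a subsequence converges to a graphon $U$ on $[0,1]$ with $t(H,U)\leq b'$. In case (b), the cut norm of $U-p$ is at least $2\alpha$, so $\norm{U-p}_1\geq2\alpha$.

By \cite[Lemmas A.5 and 2.8]{BSW}, a limit of such graphs satisfies $\iint g(x)U(x,y)g(y)\geq p(\int g)^2$ for every bounded measurable $g\geq0$. Let $W_k$ be the $k\times k$ matrix of averages of $U$ over a uniform grid, with uniform $\mu$. Taking $g$ to be a step function shows that $W_k$ is $p$-locally dense. The corresponding step functions converge to $U$ in $L^1$. So for large $k$ we have $t(H,W_k)<b$, and in case (b) also $\norm{W_k-p}_1\geq\alpha$. This is a contradiction.
\end{proof}

\subsection{Extending a partial homomorphism}
Let $V(H)=A\cup B$ be a partition, and let $E'$ be the set of edges meeting $B$. For $x_A\in\Omega^A$, put
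\[
Z(x_A)=\sum_{x_B\in\Omega^B}\prod_{v\in B}\mu(x_v)\prod_{uv\in E'}W(x_u,x_v).
\]
For every non-empty $\Omega_1\subseteq\Omega$ we then have
\begin{equation}\label{eq:split}
t(H,W)\geq\mu(\Omega_1)^{\ab A}\;t(H[A],W|_{\Omega_1})\;\min_{x_A\in\Omega_1^A}Z(x_A),
\end{equation}
where the restriction $W|_{\Omega_1}$ carries the measure $\mu(\,\cdot\mid\Omega_1)$. We bound $Z$ by the usual combination of a random greedy embedding and Jensen's inequality.

\begin{lemma}\label{lem:greedy}
Suppose that all vertices of $B$ have degree at most $\Delta$ in $H$. Let $\nu$ be a probability measure on $\Omega$ and let $\Omega_0\subseteq\Omega$ be non-empty. For each $x\in\Omega_0$, let $\Gamma(x)\subseteq\{y:W(x,y)>0\}$ be a set with
\[
\nu(\Omega\setminus\Omega_0)+\Delta\,\nu(\Omega\setminus\Gamma(x))\leq\eta\leq\tfrac12 .
\]
Order $V(H)$ with $A$ first, and fix $x_A\in\Omega_0^A$. For each $v\in B$ in turn, sample $x_v$ from $\nu$ conditioned on
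\[
S_v=\Omega_0\cap\bigcap_u\Gamma(x_u),
\]
where $u$ runs over the earlier neighbours of $v$. Then
\[
\log Z(x_A)\geq\E\left[\sum_{uv\in E'}\log W(x_u,x_v)-\sum_{v\in B}\log\frac{\nu(x_v)}{\mu(x_v)}\right]-2\eta\ab B .
\]
Moreover, given the earlier choices, the law of $x_v$ is within total variation distance $\eta$ of both $\nu$ and $\nu(\,\cdot\mid\Omega_0)$.
\end{lemma}
\begin{proof}
A union bound gives $\nu(S_v)\geq1-\eta$, which implies the last assertion. A possible outcome $x_B$ has probability $\prod_{v\in B}\nu(x_v)/\nu(S_v)$. Therefore
\[
Z(x_A)\geq\E\left[\prod_{v\in B}\frac{\mu(x_v)\nu(S_v)}{\nu(x_v)}\prod_{uv\in E'}W(x_u,x_v)\right].
\]
Now apply Jensen's inequality and the bound $\log(1-\eta)\geq-2\eta$.
\end{proof}

We will repeatedly use that if two laws are within total variation distance $\eta$, and a function takes values in an interval of length $\rho$, then its two expectations differ by at most $\eta\rho$.

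\section{Rank-one minorants}\label{sec:minorants}
Throughout this section, $W$ is a $p$-locally dense weighted graph with $0<p\leq1$.

\begin{definition}
A function $f:\Omega\to[0,\infty)$ is a \emph{minorant} of $W$ if $W-ff\T$ is copositive, that is, if $(f\T a)^2\leq a\T Wa$ for all $a\geq0$. For $D\geq1$, let
\[
\Lambda_D=\max\{\norm f_D^2: f\text{ is a minorant of }W\}.
\]
\end{definition}

A minorant satisfies $f(x)^2\leq W(x,x)\leq1$, so the minorants form a compact set. The constant function $\sqrt p$ is one of them. Hence the maximum exists and $p\leq\Lambda_D\leq1$. Also, $\Lambda_D$ is non-decreasing in $D$.

The following lemma produces new minorants from old ones. We write $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:perturb}
Let $f$ be a minorant, let $x\in\Omega$ and $\tau\geq0$, and put
\[
g(y)=\bigl(f(y)-\tau W(x,y)\bigr)_+,\qquad\sigma=\sqrt{1-2\tau f(x)+\tau^2W(x,x)}.
\]
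Then $g\T a\leq\sigma\sqrt{a\T Wa}$ for all $a\geq0$. Consequently, $\norm g_D\leq\sigma\sqrt{\Lambda_D}$ for all $D\geq1$.
\end{lemma}
\begin{proof}
Let $M=W-ff\T$, and note that $\sigma^2=(1-\tau f(x))^2+\tau^2M(x,x)\geq0$. Given $a\geq0$, let $b$ agree with $a$ on the support of $g$ and vanish elsewhere. Let $e_x$ be the indicator vector of $x$. By \eqref{eq:CS} and the Cauchy--Schwarz inequality in $\R^2$,
\begin{align*}
g\T a=f\T b-\tau\,e_x\T Wb&=(1-\tau f(x))\,f\T b-\tau\,e_x\T Mb\\
&\leq(1-\tau f(x))\,f\T b+\tau\sqrt{M(x,x)}\sqrt{b\T Mb}\\
&\leq\sigma\sqrt{(f\T b)^2+b\T Mb}=\sigma\sqrt{b\T Wb}.
\end{align*}
The entries of $W$ are non-negative and $0\leq b\leq a$, so $b\T Wb\leq a\T Wa$. This proves the first claim. It follows that $g=0$ if $\sigma=0$, and that $g/\sigma$ is a minorant otherwise.
\end{proof}

Given a minorant $f$, we compare $W$ with $ff\T$ through the ratio
\[
r(x,y)=\frac{W(x,y)}{f(x)f(y)},
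\]
defined when $f(x),f(y)>0$. Lemma~\ref{lem:perturb} bounds the lower tail of each row of $r$.

\begin{corollary}\label{cor:moment}
Let $f$ be a minorant, and suppose that $f(x)>0$. For all $s>0$ and $D\geq1$,
\[
\sum_{y:f(y)>0}\mu(y)f(y)^D\bigl(1+s(1-r(x,y))\bigr)_+^D\leq\Lambda_D^{D/2}\left(1+\frac{s^2}{f(x)^2}\right)^{D/2}.
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:perturb} with $\tau=s/((1+s)f(x))$. When $f(y)>0$, we have $(1+s)g(y)=f(y)(1+s(1-r(x,y)))_+$. Moreover,
\[
(1+s)^2\sigma^2=1-s^2+\frac{s^2W(x,x)}{f(x)^2}\leq1+\frac{s^2}{f(x)^2}.\qedhere
\]
\end{proof}

For the rest of the paper, we set
\[
L=\log(2/p),\qquad D_0=\frac{5000L}{p},\qquad\kappa(p)=2D_0L=\frac{10^4L^2}{p}.
\]
Note that $\log2\leq L\leq1/p$ and that $\kappa$ is decreasing. We also need the truncated logarithm
\[
\ell(r)=\log\min\{\max\{r,\tfrac12\},2\}.
\]
It takes values in $[-1,1]$, and $\log r\geq\ell(r)$ for $r\geq\frac12$. We can now state the main lemma.

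\begin{lemma}\label{lem:rows}
Let $D\geq D_0$, and let $f$ be a minorant with $\norm f_D^2=\Lambda_D$. Define a probability measure $\nu$ and a set $\Omega_0$ by
\[
\nu(y)=\frac{\mu(y)f(y)^D}{\Lambda_D^{D/2}},\qquad\Omega_0=\{x:f(x)\geq\sqrt p/2\}.
\]
Then $\nu(\Omega\setminus\Omega_0)\leq2^{-D}$, and every $x\in\Omega_0$ satisfies
\[
\nu\{y:r(x,y)<\tfrac12\}\leq e^{-pD/36}\qquad\text{and}\qquad\E_{y\sim\nu}\,\ell(r(x,y))\geq-\frac9{pD}.
\]
\end{lemma}
\begin{proof}
The first claim holds because $\Lambda_D\geq p$. Fix $x\in\Omega_0$, and write $r=r(x,y)$ with $y\sim\nu$. By Corollary~\ref{cor:moment}, for all $s>0$,
\begin{equation}\label{eq:moment}
\E\bigl(1+s(1-r)\bigr)_+^D\leq(1+4s^2/p)^{D/2}.
\end{equation}
Take $s=p/8$. Markov's inequality and the bound $(1+s/2)^2\geq1+s$ give
\[
\Pr(r<\tfrac12)\leq\left(\frac{1+p/16}{1+p/8}\right)^{D/2}\leq\left(1-\frac p{18}\right)^{D/2}\leq e^{-pD/36}.
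\]

For the last claim, take $s=2/(D-1)$ instead, and let $\phi(z)=(1+s(1-z))_+^D$. We show that
\begin{equation}\label{eq:pointwise}
1-\phi(z)\leq sD\,\ell(z)\qquad\text{for all }z\geq0.
\end{equation}
Both sides vanish at $z=1$. On $[\frac12,2]$, their derivatives are $sD(1+s(1-z))^{D-1}$ and $sD/z$. For $1\leq z\leq2$ we have
\[
(1+s(1-z))^{D-1}\leq e^{-2(z-1)}\leq1/z,
\]
while for $\frac12\leq z\leq1$, Bernoulli's inequality gives
\[
(1+s(1-z))^{D-1}\geq3-2z\geq1/z.
\]
So \eqref{eq:pointwise} holds on $[\frac12,2]$. It extends to $z<\frac12$ because $1-\phi$ is non-decreasing. It holds for $z>2$ because $1\leq2\log2\leq sD\log2$.

Since $2s^2D/p\leq1$, inequality \eqref{eq:moment} gives $\E\phi(r)\leq e^{2s^2D/p}\leq1+4s^2D/p$. Taking expectations in \eqref{eq:pointwise}, we conclude that
\[
\E\,\ell(r)\geq-\frac{4s}p=-\frac8{p(D-1)}\geq-\frac9{pD}.\qedhere
\]
\end{proof}

\section{Counting copies of an arbitrary graph}\label{sec:counting}
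We prove a stronger form of Theorem~\ref{thm:main}, with $\Lambda_D$ in place of $p$. The vertices of moderate degree are embedded using Lemma~\ref{lem:rows}. There are few remaining vertices, but they may span most of the edges, and we treat them by induction inside a level set of $f$.

\begin{theorem}\label{thm:weighted}
Let $W$ be a $p$-locally dense weighted graph with $0<p\leq1$. Let $H$ have $n\geq1$ vertices, $m$ edges and average degree $d=2m/n$, and put $D=\max\{d,D_0\}$. Then
\[
t(H,W)\geq\Lambda_D^m\,e^{-\kappa(p)n}.
\]
If $d\geq D_0$, then in fact $t(H,W)\geq\Lambda_d^m\,e^{-11n/p}$.
\end{theorem}
\begin{proof}
We use induction on $n$, simultaneously for all $p$ and $W$. Let $A$ be the set of vertices of degree greater than $D^2$, and let $B=V(H)\setminus A$. Since $2m\leq nD$, we have
\begin{equation}\label{eq:few}
\ab A\leq n/D<n.
\end{equation}
Take $f,\nu,\Omega_0$ as in Lemma~\ref{lem:rows}, and write $\Lambda=\Lambda_D$. On $\Omega_0$, the function $\log f$ takes values in $[-L,0]$. Let
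\[
\theta=\E_{y\sim\nu}[\log f(y)\mid y\in\Omega_0]\in[-L,0].
\]

\medskip\noindent\emph{The vertices of large degree.}
Put $\lambda=e^{\theta-1/D}$ and $\Omega_1=\{x\in\Omega_0:f(x)\geq\lambda\}$, and let $q=\nu(\Omega_1\mid\Omega_0)$. As $\log f\leq0$, we have $\theta\leq(1-q)(\theta-1/D)$. Thus $q\geq1/(1-D\theta)\geq1/(1+DL)$. Since $\mu\geq p^{D/2}\nu$ pointwise and $\nu(\Omega_0)\geq\frac12$, it follows that
\[
\mu(\Omega_1)\geq\frac{p^{D/2}}{2(1+DL)}\geq e^{-2DL}.
\]
If $a\geq0$ is supported on $\Omega_1$, then $a\T Wa\geq(f\T a)^2\geq\lambda^2(\sum_xa(x))^2$. So $W|_{\Omega_1}$ is $p_1$-locally dense for $p_1=\max\{p,\lambda^2\}$. By induction (or trivially, if $A$ is empty),
\[
t(H[A],W|_{\Omega_1})\geq p_1^{e(A)}e^{-\kappa(p_1)\ab A}\geq\lambda^{2e(A)}e^{-\kappa(p)\ab A}.
\]
By \eqref{eq:few}, both $2DL\ab A$ and $\kappa(p)\ab A$ are at most $2Ln$. Hence
\begin{equation}\label{eq:high}
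\log\left(\mu(\Omega_1)^{\ab A}\,t(H[A],W|_{\Omega_1})\right)\geq2e(A)\log\lambda-4Ln.
\end{equation}

\medskip\noindent\emph{The remaining vertices.}
Fix $x_A\in\Omega_1^A$. We apply Lemma~\ref{lem:greedy} with $\Delta=D^2$, $\eta=D^{-2}$ and
\[
\Gamma(x)=\{y:f(y)>0,\ r(x,y)\geq\tfrac12\}.
\]
By Lemma~\ref{lem:rows}, its hypothesis holds provided that $2^{-D}+D^2e^{-pD/36}\leq D^{-2}$. This follows from $2D^4\leq e^{pD/36}$. To check the latter, put $w=pD\geq5000L>3000$, and note that $\log(2D^4)\leq4\log w+4L\leq w/36$.

For each edge $uv\in E'$ with $u$ earlier than $v$, we have $x_v\in\Gamma(x_u)$. Therefore
\[
\log W(x_u,x_v)\geq\log f(x_u)+\log f(x_v)+\ell(r(x_u,x_v)).
\]
We also have $\log(\nu(y)/\mu(y))=D\log f(y)-\frac D2\log\Lambda$, and $f(x_u)\geq\lambda$ for $u\in A$. So Lemma~\ref{lem:greedy} gives
\begin{align*}
\log Z(x_A)\geq{}&e(A,B)\log\lambda+\frac{D\ab B}2\log\Lambda+\sum_{v\in B}(\deg v-D)\,\E\log f(x_v)\\
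&+\sum_{uv\in E'}\E\,\ell(r(x_u,x_v))-2\eta n .
\end{align*}

We estimate the two sums using the last assertion of Lemma~\ref{lem:greedy}. Each $\E\log f(x_v)$ is within $\eta L$ of $\theta$, and $\sum_{v\in B}\ab{\deg v-D}\leq2nD$. For the second sum, condition on everything chosen before $x_v$. Since $x_u\in\Omega_0$, Lemma~\ref{lem:rows} shows that each term is at least $-9/(pD)-2\eta$, and there are at most $nD/2$ terms. The total error is thus at most
\[
n\left(2D\eta L+\frac9{2p}+D\eta+2\eta\right)\leq\frac{5n}p .
\]
We obtain
\begin{equation}\label{eq:low}
\log Z(x_A)\geq e(A,B)\log\lambda+\frac{D\ab B}2\log\Lambda+\theta\sum_{v\in B}(\deg v-D)-\frac{5n}p .
\end{equation}

\medskip\noindent\emph{Combining the estimates.}
We have $2e(A)+e(A,B)=\sum_{u\in A}\deg u\leq nD$ and $\log\lambda=\theta-1/D$. So the terms involving $\lambda$ in \eqref{eq:high} and \eqref{eq:low} add up to at least $\theta\sum_{u\in A}\deg u-n$. By \eqref{eq:split} and the bound $4L+1+5/p\leq10/p$,
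\begin{align*}
\log t(H,W)&\geq\theta(2m-D\ab B)+\frac{D\ab B}2\log\Lambda-\frac{10n}p\\
&=m\log\Lambda+(2m-D\ab B)\left(\theta-\tfrac12\log\Lambda\right)-\frac{10n}p .
\end{align*}
Both $\theta$ and $\frac12\log\Lambda$ lie in $[-L,0]$, so the middle term is at least $-L\,\bigl|2m-D\ab B\bigr|$.

If $d\geq D_0$, then $2m-D\ab B=D\ab A$, which lies in $[0,n]$ by \eqref{eq:few}. The total loss is then at most $Ln+10n/p\leq11n/p\leq\kappa(p)n$. If $d<D_0$, then $\bigl|2m-D\ab B\bigr|\leq D_0n$, and the total loss is at most $(D_0L+10/p)n\leq\kappa(p)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=2\cdot10^4$. Since $\Lambda_D\geq p$, the first bound of Theorem~\ref{thm:weighted} is strictly larger than the right-hand side of \eqref{eq:main a}. If $d\geq CL/p$, then $d\geq D_0$, and the second bound is at least
\[
p^me^{-11n/p}=\left(pe^{-22/(pd)}\right)^m>\left(p-\frac{22}d\right)^m .
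\]
Now apply Lemma~\ref{lem:transfer}(a).
\end{proof}

\section{On the KNRS-forcing conjecture}\label{sec:forcing}
If $\Lambda_D$ is noticeably larger than $p$, then Theorem~\ref{thm:weighted} already beats the random bound. Otherwise the constant minorant is nearly optimal, and Corollary~\ref{cor:moment} shows that very few entries of $W$ are noticeably below $p$. In that case we gain from the entries above $p$.

\begin{theorem}\label{thm:weighted forcing}
Let $W$ be a $p$-locally dense weighted graph with $\norm{W-p}_1\geq\varepsilon$, where $p,\varepsilon\in(0,1)$. Put $\beta=\varepsilon/16$ and $\gamma=p\beta^2/9$. Then every graph $H$ with $n\geq1$ vertices and $m$ edges satisfies
\[
\log t(H,W)\geq m\log p+\frac{\gamma m}8-O\left(n\left(\frac{L^2}p+\log\frac1\varepsilon\right)\right),
\]
where the implied constant is absolute.
\end{theorem}
\begin{proof}
Call a quantity \emph{negligible} if it is bounded by an error term of the stated form. Let $d=2m/n$ and $d_0=D_0+10\gamma^{-1}\log(1/\gamma)$. Then $n$, $\kappa(p)n$, $\gamma d_0n$ and $n\log(8L/\varepsilon)$ are all negligible. If $d<d_0$, then $\gamma m$ is negligible, and the result follows from Theorem~\ref{thm:weighted}. It also follows from that theorem if $d\geq d_0$ and $\Lambda_d>(1+\gamma)p$. So we assume that $d\geq d_0$ and $\Lambda_d\leq(1+\gamma)p$.

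Let $D$ be the first term of the sequence $d,2d,4d,\dots$ for which $D\geq n$ or $\Lambda_{2D}>(1+\gamma)p$. Then $\Lambda_D\leq(1+\gamma)p$. Let $A$ be the set of vertices of degree greater than $D^2$, let $B=V(H)\setminus A$, and let $m'=m-e(A)$ be the number of edges meeting $B$.

Put $\Gamma(x)=\{y:W(x,y)\geq(1-\beta)p\}$. We apply Corollary~\ref{cor:moment} with $f=\sqrt p$ and $s=p\beta$, followed by Markov's inequality. For every $x\in\Omega$, this gives
\[
\mu(\Omega\setminus\Gamma(x))\leq\left(\frac{(1+\gamma)(1+p\beta^2)}{1+2p\beta^2}\right)^{D/2}\leq\bigl((1+\gamma)(1-3\gamma)\bigr)^{D/2}\leq e^{-\gamma D}\leq D^{-4}.
\]
The last step uses $D\geq10\gamma^{-1}\log(1/\gamma)$ and $\gamma<10^{-3}$. Hence Lemma~\ref{lem:greedy} applies with $\nu=\mu$, $\Omega_0=\Omega$, $\Delta=D^2$ and $\eta=D^{-2}$.

Define
\[
h(x,y)=\log\max\{W(x,y)/p,\,1-\beta\},\qquad h(x)=\E_{y\sim\mu}h(x,y),\qquad\bar h=\E_{x\sim\mu}h(x).
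\]
These functions take values in $[-2\beta,\log(1/p)]$, an interval of length at most $L$. For $p\leq z\leq1$ we have $\log(z/p)\geq z-p$, so $h(x,y)\geq(W(x,y)-p)_+-2\beta$. Local density implies that the mean of $W$ is at least $p$, so the mean of $(W-p)_+$ is at least $\varepsilon/2$. Thus
\begin{equation}\label{eq:mean}
\bar h\geq\varepsilon/2-2\beta=3\varepsilon/8.
\end{equation}

In the process of Lemma~\ref{lem:greedy}, each edge $uv\in E'$ with $u$ earlier than $v$ satisfies $W(x_u,x_v)=pe^{h(x_u,x_v)}$. Given the choices before $x_v$, the expectation of $h(x_u,x_v)$ is at least $h(x_u)-\eta L$. If $u\in B$, then also $\E h(x_u)\geq\bar h-\eta L$. Since $2\eta Lm+2\eta n\leq n$, we find that for every $x_A\in\Omega^A$,
\begin{equation}\label{eq:extension}
\log Z(x_A)\geq m'\log p+\sum_{u\in A}\deg_B(u)\,h(x_u)+e(B)\,\bar h-n,
\end{equation}
where $\deg_B(u)$ is the number of neighbours of $u$ in $B$. We now distinguish two cases.

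\medskip\noindent\emph{Case 1: $m'\geq\gamma m/\varepsilon$.}
Let $\Omega_1=\{x:h(x)\geq\varepsilon/4\}$. By \eqref{eq:mean} and the bound $h\leq L$, we have $\mu(\Omega_1)\geq\varepsilon/(8L)$. Theorem~\ref{thm:weighted} gives $t(H[A],W|_{\Omega_1})\geq p^{e(A)}e^{-\kappa(p)n}$, an inequality which is trivial if $A$ is empty. For $x_A\in\Omega_1^A$, inequality \eqref{eq:extension} gives $\log Z(x_A)\geq m'\log p+\varepsilon m'/4-n$. So by \eqref{eq:split}, up to a negligible error,
\[
\log t(H,W)\geq m\log p+\varepsilon m'/4\geq m\log p+\gamma m/4 .
\]

\medskip\noindent\emph{Case 2: $m'<\gamma m/\varepsilon$.}
Here $e(A)>m/2$. In particular $A$ is non-empty, so $D<n$, and hence $\Lambda_{2D}>(1+\gamma)p$ by the choice of $D$. As $\ab A\leq2m/D^2$, the average degree of $H[A]$ is at least $D^2/2\geq2D$. Theorem~\ref{thm:weighted} and the monotonicity of $\Lambda$ yield
\[
t(H[A],W)\geq\bigl((1+\gamma)p\bigr)^{e(A)}e^{-\kappa(p)n}.
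\]
By \eqref{eq:extension}, we have $\log Z(x_A)\geq m'\log p-2\beta m'-n$ for every $x_A$. We apply \eqref{eq:split} with $\Omega_1=\Omega$, and use $\log(1+\gamma)\geq\gamma/2$ and $2\beta m'\leq\gamma m/8$. Up to a negligible error, this gives
\[
\log t(H,W)\geq m\log p+\gamma m/4-\gamma m/8=m\log p+\gamma m/8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Apply Theorem~\ref{thm:weighted forcing} with $\varepsilon=\alpha$, so that $\gamma=p\alpha^2/2304$. Then apply Lemma~\ref{lem:transfer}(b), taking $C$ larger than the implied constant.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have not settled the exact statements of Conjectures~\ref{conj:KNRS} and~\ref{conj:forcing}. Our embedding places most vertices of $H$ almost independently, and it makes no attempt to exploit the small fluctuations of the ratio $r(x,y)$ around $1$. By Theorem~\ref{thm:forcing}, for graphs of average degree $d$ the remaining question concerns only hosts within distance $O_p(\sqrt{(\log d)/d})$ of quasirandom. It would be interesting to resolve this case for dense $H$, and so decide whether almost all graphs satisfy the KNRS inequality at a given density.

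A second question concerns the dependence on $p$. The factor $1/p$ in our bounds comes from the estimate $W(x,x)\leq1$ in Corollary~\ref{cor:moment}, and Theorem~\ref{thm:main} gives the conjectured exponent only when the average degree is large compared with $p^{-1}\log(2/p)$. In view of \eqref{eq:CFS}, it is natural to ask whether there is an absolute constant $C$ such that $t(H,W)\geq p^{e(H)+Cv(H)}$ for every graph $H$ and every $p$-locally dense weighted graph $W$.

\end{document}
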